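\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cX}{\mathcal X}
\newcommand{\Xcl}{\mathcal X^{\mathrm{cl}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\CH}{\mathscr H}
\newcommand{\CR}{\mathscr R}
\newcommand{\LL}{\Lambda}
\newcommand{\Log}{\mathfrak L}
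\newcommand{\bz}{\mathbf z}
\newcommand{\bm}{\mathbf m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\Het}{H^1_{\textup{\'et}}}
\newcommand{\Drig}{\mathbf D^\dagger_{\mathrm{rig}}}
\newcommand{\DdR}{\mathbf D_{\mathrm{dR}}}
\newcommand{\Dc}{\mathbf D_{\mathrm{cris}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spm}{\operatorname{Spm}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BK}{\mathbb{BK}^{[\mathcal X]}}

\begin{document}

\title{Beilinson--Kato elements over the eigencurve via completed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benois and B\"uy\"ukboduk which interpolates the Beilinson--Kato elements over the eigencurve, $\theta$-critical points included, and recovers from them the two-variable $p$-adic $L$-function of Bella\"iche and Stevens. The interpolation follows from the right exactness of $H^1$ on an open modular curve. The normalization follows from Weierstrass division, applied to the values of a cocycle. The same argument interpolates Kato's zeta morphism, with no Euler factor missing and no residual hypothesis.
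\end{abstract}

\subjclass[2020]{11F67, 11F85 (primary); 11R23 (secondary)}
\keywords{Eigencurve, Beilinson--Kato elements, zeta morphisms, $p$-adic $L$-functions}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p\geq5$, an integer $N\geq 1$ prime to $p$, and an isomorphism $\CC\simeq\CC_p$. There are two ways to attach a $p$-adic $L$-function to a $p$-stabilized cuspidal newform of tame level $N$. The first uses modular symbols. It is due to Manin, Amice--V\'elu \cite{AV} and Vi\v{s}ik \cite{Vis} in non-critical slope, and to Pollack--Stevens \cite{PS} and Bella\"iche \cite{Bel12} in critical slope. The second, due to Kato \cite{Kato}, applies Perrin-Riou's dual exponential map to the Beilinson--Kato elements. Benois and B\"uy\"ukboduk \cite{BB} carried out the second construction over the eigencurve and compared it with the first.

The purpose of this article is to derive their main theorem from two elementary observations. The first is that the cohomology of an open modular curve, with any $p$-adic coefficient module $W$, is a tensor product $\HH\otimes W$, where $\HH$ is a fixed compact Galois module. The Beilinson--Kato elements come from $\HH$, so interpolating them amounts to interpolating vectors in $W$. The second is that a Galois cohomology class in our family has a unique representing cocycle which vanishes at a suitable element. Dividing the class then amounts to dividing power series.

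\subsection{Set up}\label{setup}
Let $\Gamma_p=\Gamma_1(N)\cap\Gamma_0(p)$. Let $f\in S_{k_0+2}(\Gamma_p)$, $k_0\geq0$, be a $p$-stabilized newform of tame level $N$, old or new at $p$, with $U_p$-eigenvalue $\alpha_0$ and coefficients in a large finite extension $E$ of $\Qp$. Fix $\nu\geq v_p(\alpha_0)$ and a small closed disc $\cW=\Spm R$ about $k_0$ in the weight space. Let $\cH$ be the polynomial algebra over $R$ in $U_p$, the $T_\ell$ for $\ell\nmid Np$, and the tame diamond operators. Its image $\TT$ in the endomorphisms of the overconvergent forms of slope $\leq\nu$ over $\cW$ defines an affinoid piece of the eigencurve. Let $\cX=\Spm A$ be the connected component of the point $x_0$ given by $f$. Thus $A$ is a direct factor of $\TT$. Write $w$ for the weight, $\alpha\in A^\circ\cap A^\times$ for the image of $U_p$, and $\Xcl$ for the set of points with $w(x)\in\ZZ_{\geq0}$.

We shrink $\cW$ and $\cX$ freely. We may assume that each $x\in\Xcl$ comes from a $p$-stabilized cuspidal newform $f_x$ of tame level $N$ and weight $w(x)+2$, defined over the residue field $E_x$, and that $w(x)>2\nu$ if $x\neq x_0$ \cite[\S2]{Bel12}. As in \cite[\S5.2]{BB}, we take $\cX$ to be a closed disc centered at $x_0$.\footnote{This is clear when $\cX$ is \'etale over $\cW$. At a $\theta$-critical point it is \cite[Proposition 4.11]{Bel12}, whose decency hypothesis holds for CM forms by op.\ cit.\ and for the other forms by \cite{NT}. The one case left is that of a double root of the Hecke polynomial at $p$, which conjecturally does not occur. Our proof of Theorem~\ref{thmA}(i) covers it too, since there the disc only serves to show that $V'_\cX$ is free over $A$.}

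Put $\Gamma=\Gal(\QQ(\zeta_{p^\infty})/\QQ)$, with cyclotomic character $\chi$, and define $\sigma_a\in\Gamma$ by $\chi(\sigma_a)=a$. Let $e^\pm=(1\pm\sigma_{-1})/2$, $\LL=\Zp[[\Gamma]]$ and $\LL_A=A^\circ[[\Gamma]][1/p]$, and let $\CH_A(\Gamma)$ be the ring of $A$-valued locally analytic distributions on $\Gamma$. For $m$ prime to $p$ we set
\[
\HIw(\QQ(\zeta_m),W)=H^1(\QQ(\zeta_m),W\widehat\otimes\LL^\iota),\qquad \HIw(W)=H^1(\ZZ[1/Np],W\widehat\otimes\LL^\iota),
\]
where Galois acts on $\LL^\iota$ by the inverse of the tautological character. We trivialize $\Zp(1)$ by $\zeta_{p^n}=e^{2\pi i/p^n}$.

Let $Y$ be the open modular curve of level $\Gamma_p$ (a stack when $N\leq3$). Let $T=\Zp e_1\oplus\Zp e_2$ be the standard fibre of the Tate module of the universal elliptic curve, and $V_k=\mathrm{Sym}^kT\otimes E$. Hecke operators always act on cohomology through their duals $T'_\ell$, $U'_\ell$, $\langle a\rangle^{-1}$. For $x\in\Xcl$ of weight $k$, the $f_x$-isotypic quotient
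\[
V'_{f_x}=\Het(Y_{\overline\QQ},V_k)(1)\otimes_{\cH}E_x
\]
is Deligne's representation. It is two-dimensional, odd and absolutely irreducible. These spaces are the fibres of a free $A$-module $V'_\cX$ with a Galois action (Proposition~\ref{prop:V}). We put
\[
\cE_N=\prod_{\ell\mid N}(1-a_\ell\sigma_\ell^{-1})\in\LL_A,
\]
where $a_\ell\in A$ interpolates $a_\ell(f_x)$.

Let $\xi$ be an element of $\SL_2(\ZZ)$ or a symbol $a(B)$ with $a\in\ZZ$, $B\geq1$. Put $M=L=mNp$ in the first case, and $M=mBp$, $L=MN$ in the second. Let $c,d$ be positive integers with $(c,6M)=(d,6L)=1$. Kato's Siegel units produce a class $z_\xi$ at infinite level, and each $v\in V_k$ twists it into a class $z_\xi\otimes v$ with coefficients in $\Het(Y_{\overline\QQ},V_k)(2)$; see \S\ref{sec:universal}.

A \emph{frame} is a pair $u=(u_1,u_2)$ of linearly independent vectors in $T$. We call it \emph{admissible} if $u_2$ lies in $T'=p\Zp e_1+\Zp^\times e_2$. Choose any admissible frame $u$ for each $\xi$. The construction of \cite[\S6.2]{BB} corresponds to $u=(e_1,e_2)$ for $\xi\in\SL_2(\ZZ)$, and to $u=(Be_1-ae_2,e_2)$ for $\xi=a(B)$. For $j\geq0$ and $x\in\Xcl$ of weight $k$, the Beilinson--Kato element
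\[
{}_{c,d}\mathrm{BK}_{N,mp^n}(f_x,j,r,\xi)\in H^1(\QQ(\zeta_{mp^n}),V'_{f_x}(1-r))
\]
is the image of $z_\xi\otimes\binom kj u_1^ju_2^{k-j}$. The binomial coefficient reflects the use of symmetric tensors in \cite{BB}. For $j\leq k_0$ the function $\binom wj$ is a unit near $x_0$, so it can be dropped.

\subsection{Main results}
The following is the main theorem of \cite{BB}. One point in its formulation needs care, and is discussed in Remark~\ref{rem:frames}.

\begin{thmx}\label{thmA}\leavevmode
\begin{itemize}
\item[i)] For all $m$, $\xi$, $c$, $d$ and $j$ as above, there is a class
\[
{}_{c,d}\BK_{N,m}(j,\xi)\in\HIw(\QQ(\zeta_m),V'_\cX(1))
\]
which specializes to ${}_{c,d}\mathrm{BK}_{N,mp^n}(f_x,j,r,\xi)$ for all $x\in\Xcl$, $r\in\ZZ$ and $n\geq0$.
\item[ii)] Assume $\cX$ is \'etale over $\cW$. For $\xi\in\SL_2(\ZZ)$ and $0\leq j\leq k_0$, let $\BK_N(j,\xi)\in\HIw(V'_\cX(1))$ be the partially normalized class of Definition~\ref{def:normalized}. Let $L_p^\pm(\cX;j,\xi)\in\CH_A(\Gamma)$ be the images of its $\pm$-parts under the Perrin-Riou map. After shrinking $\cX$, we have:
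\begin{itemize}
\item[a)] There are pairs $(j_\pm,\xi_\pm)$ with $L_p^\pm(\cX;j_\pm,\xi_\pm,x_0)\neq0$.
\item[b)] For any such pairs and any $x\in\Xcl$ with $v_p(\alpha(x))<w(x)+1$, the function $L_p^\pm(\cX;j_\pm,\xi_\pm,x)$ is a nonzero constant times $\cE_N(x)$ times the $\pm$-part of the Manin--Vi\v{s}ik $p$-adic $L$-function of $f_x$.
\item[c)] If $v_p(\alpha_0)=k_0+1$, the same holds at $x_0$ with the $p$-adic $L$-function of Pollack--Stevens.
\item[d)] If $L_p(\cX,\Phi^\pm)$ are the two-variable $p$-adic $L$-functions of Bella\"iche and Stevens, then
\[
L_p^\pm(\cX;j_\pm,\xi_\pm)=u^\pm\,\cE_N\,L_p(\cX,\Phi^\pm)\qquad\text{for some }u^\pm\in A^\times .
\]
\end{itemize}
\end{itemize}
\end{thmx}

We reach part (ii) through a stronger normalization than that of \cite{BB}. Let $\bz_{f_x}:V'_{f_x}\to\HIw(V'_{f_x}(1))$ be Kato's zeta morphism, recalled in \S\ref{sec:kato}. The next statement does not require $\cX$ to be \'etale over $\cW$.

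\begin{thmx}\label{thmB}
After shrinking $\cX$, there is a unique $A$-linear map $\bz:V'_\cX\to\HIw(V'_\cX(1))$ which specializes to $\bz_{f_x}$ at every $x\in\Xcl$.
\end{thmx}

\begin{remark}
The proof in \cite{BB} builds on \cite{LZ} and \cite{Han15}. It uses sheaves of Iwasawa modules, the overconvergent \'etale sheaves of \cite{AIS} on wide open discs, a comparison of the eigencurves attached to several kinds of cohomology, and a study of the module structure of Iwasawa cohomology in the family. Here these are replaced by Lemmas~\ref{lem:division} and~\ref{lem:tensor} and Proposition~\ref{prop:V}. No result of \cite{BB} is used. Our inputs are Kato's theorems in a fixed weight, standard facts on the eigencurve and on $(\varphi,\Gamma)$-modules, and the defining properties of the $p$-adic $L$-functions being compared. Each is stated where it is needed.

The other works closest to ours are those of Wang \cite{Wang} and Hansen \cite{Han15}, who interpolate the twists by highest weight vectors. Ochiai \cite{Och18} glues Kato's classes by means of the two-variable $p$-adic $L$-function, under additional hypotheses.

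Several of our ingredients are borrowed. Twisting a class at infinite level goes back to Soul\'e, Kato \cite[\S8]{Kato} and Colmez \cite{Col}. Twisting by a Dirac mass appears in \cite{Wang,Han15}, and our derivatives of Dirac masses are a concrete form of the overconvergent projector of \cite{LZ}. Completed homology carries Kato's class and the symbol $\{0,\infty\}$ in \cite{Nak,CW}, and Lemma~\ref{lem:tensor} is the top-degree case of the usual descent spectral sequence for it. Section~\ref{sec:PR} follows Colmez's description of the Perrin-Riou map, used in families in \cite{Wang,Han15}. The final comparison by density is that of \cite{Han15,BB}.

Theorem~\ref{thmB} is a local version of \cite[Conjecture 1.3.1]{Han15}, and its proof carries out the recipe of \cite[\S13.9]{Kato} over $\cX$. Zeta morphisms were constructed for Hida families in \cite{Och06,FK}. For universal deformations they were constructed in \cite{Nak}, under residual hypotheses and using the $p$-adic Langlands correspondence; see also \cite{CW}.
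\end{remark}

\begin{remark}\label{rem:frames}
For $\xi\in\SL_2(\ZZ)$, Kato twists first and applies $\xi$ afterwards, so that his frame is $(\xi^*e_1,\xi^*e_2)$. In \cite{BB} the order is reversed. The two sets of classes are identified there, but they differ by a change of basis of $V_k$.

Kato's frame is admissible exactly when $\xi=a(B)$ or $\xi\in\Gamma_0(p)$, and then Theorem~\ref{thmA}(i) applies to Kato's own classes. For $\xi\in\Gamma_0(p)$ and this frame, the partial normalization is division by
\begin{equation}\label{mu0}
\mu_0(c,d,j)=(c^2-c^{-j}\sigma_c)(d^2-d^{j-w}\sigma_d)\in\LL_A,
\end{equation}
as in \cite[\S6.6]{BB}. For a general frame, including the one used in \cite{BB}, the $(c,d)$-factor is an operator rather than this scalar, and partial normalization has to mean the removal of that operator. This is our only amendment to the statement. One cannot avoid it by using Kato's frame for every $\xi$: we show in Appendix~\ref{app} that Kato's classes for $\xi=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ do not interpolate.
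\end{remark}

\subsubsection{Layout}
Sections~\ref{sec:linalg} and~\ref{sec:PR} are general preparations, on cocycles and on the Perrin-Riou map. We construct $V'_\cX$ in \S\ref{sec:big}. Theorems~\ref{thmA}(i) and~\ref{thmB} are proved in \S\ref{sec:interp}, and Theorem~\ref{thmA}(ii) in \S\ref{sec:L}.

\section{Linear algebra}\label{sec:linalg}

A nonzero element of $A$ has finitely many zeros, so an identity in $A$ can be checked on $\Xcl\setminus\{x_0\}$. The next lemma extends this principle to Galois cohomology. Let $V'$ be a free $A$-module of rank two with a continuous action of $G=\pi_1(\ZZ[1/Np])$, and assume that $V'_{x_0}$ is absolutely irreducible.

\begin{lemma}\label{lem:division}
After shrinking $\cX$, the following hold.
\begin{itemize}
\item[i)] A class $Z\in\HIw(V'(1))$ is determined by its specializations $Z_x$ for $x\in\Xcl$.
\item[ii)] Let $\theta\in\LL_A$ be such that $\theta(x_0)$ is not a zero divisor. Suppose that $Z_x=\theta(x)y_x$ with $y_x\in\HIw(V'_x(1))$ for every $x\in\Xcl$. Then, on a smaller disc, the $y_x$ are the specializations of a class $y\in\HIw(V'(1))$.
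\end{itemize}
\end{lemma}

\begin{proof}
The commutator subgroup $G'$ of $G$ acts on $V'_{x_0}$ through $\SL_2$. If all its elements had the eigenvalue $1$, it would act unipotently, and so would have nonzero invariants by Kolchin's theorem. These form a $G$-submodule, so $G'$ would act trivially, contradicting absolute irreducibility. Hence there is $g_0\in G'$ such that $g_0-1$ is invertible on $V'_{x_0}$. Shrink $\cX$ so that it is invertible on $V'$. As $g_0$ acts trivially on $\LL^\iota(1)$, it is also invertible on $V'(1)\widehat\otimes\LL^\iota$ and on its fibres.

Subtracting from a cocycle $z$ the coboundary of $(g_0-1)^{-1}z(g_0)$, we obtain a cocycle vanishing at $g_0$. A coboundary vanishing at $g_0$ is zero. Thus each class has exactly one representative vanishing at $g_0$. Its formation is $\LL_A$-linear and commutes with specialization, and we identify the class with it. Choose a basis of $V'$, and write $\LL_A$ as a product of $p-1$ copies of $A^\circ[[s]][1/p]$. Then $Z$ is described by a collection of elements of $A$, namely the coefficients of the power series $Z(g)$ for $g\in G$, and $Z_x$ is described by their values at $x$. This proves (i).

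For (ii) we work in one factor of $\LL_A$. Let $\varpi$ be a uniformizer of $E$. Scale $\theta$ so that $\theta(x_0)$ is integral and nonzero modulo $\varpi$, of Weierstrass degree $\lambda$. On a smaller disc we have $\theta\in\theta(x_0)+\varpi A^\circ[[s]]$. Weierstrass division gives a decomposition
\[
A^\circ[[s]]=\theta A^\circ[[s]]\oplus\bigoplus_{i<\lambda}A^\circ s^i,
\]
in which quotient and remainder are unique and $(\varpi,s)$-adically continuous. The same holds at each point of $\cX$. Write $Z(g)=\theta\,y(g)+r(g)$ accordingly. By uniqueness at $x\in\Xcl$, the value of $y(g)$ at $x$ is $y_x(g)$. So $y$ is a bounded continuous cochain which is a cocycle at every classical point. It is therefore a cocycle.
\end{proof}

\section{The Perrin-Riou map in families}\label{sec:PR}

\subsection{Construction}
Let $\CR_A$ be the Robba ring over $A$ in the variable $\pi$. Put $t=\log(1+\pi)$, and let $\CR_A^+$ be the subring of series without negative powers of $\pi$. Let $V$ be a finite free $A$-module with a continuous action of $G_{\Qp}$, and let $V'$ be its dual. Suppose that $\alpha\neq1$ in $A$, and that we are given
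\[
\eta\in\Drig(V)^{\Gamma}\qquad\text{with}\qquad\varphi(\eta)=\alpha\eta .
\]
By \cite[Corollary 4.4.11]{KPX}, there is a $\LL_A$-linear map $\HIw(\Qp,V')\to\Drig(V')^{\psi=1}$ which specializes at each $x$ to Fontaine's isomorphism $\HIw(\Qp,V'_x)\simeq\mathbf D^\dagger(V'_x)^{\psi=1}$. We normalize the latter as in \cite{CC}.

Given $Z\in\HIw(\Qp,V'(1))$, let $y\in\Drig(V')^{\psi=1}$ be the image of its twist by $\chi^{-1}$, and put $F=\langle y,\eta\rangle\in\CR_A$. Then
\[
\alpha\,\psi(F)=\psi\langle y,\varphi\eta\rangle=\langle\psi y,\eta\rangle=F .
\]
We claim that $F\in\CR_A^+$. The polar coefficients of $F$ are the Mahler coefficients, in the variable $-1-a$, of the continuous function $\phi(a)=\operatorname{res}\bigl(F(1+\pi)^{-a}dt\bigr)$ on $\Zp$. Since $\psi$ preserves $\operatorname{res}(\,\cdot\,dt)$, we have $\phi(a)=\alpha\phi(pa)$. As $A$ is a domain and $\alpha\neq1$, this gives $\phi(0)=0$. As $\alpha\in A^\circ$, it then gives $\phi(a)=\lim_n\alpha^n\phi(p^na)=0$, as claimed.

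Thus $F=\int_{\Zp}(1+\pi)^a\,d\mu(a)$ for an $A$-valued distribution $\mu$. We define $\Log_\eta(Z)\in\CH_A(\Gamma)$ by its values on the characters $\kappa$ of $\Gamma\simeq\Zp^\times$:
\[
\Log_\eta(Z)(\kappa)=\int_{\Zp^\times}\kappa(a)\,a^{-1}d\mu(a).
\]
The factor $a^{-1}$ undoes the twist, so $\Log_\eta$ is $\LL_A$-linear.

\subsection{Interpolation}
Suppose that $V_x$ is de Rham. We regard $\eta_x$ as an element of $\Dc(V_x)=\Drig(V_x)[1/t]^\Gamma$ \cite{Ber}. For $Z_x\in\HIw(\Qp,V'_x(1))$, let $Z_{x,r,n}$ be its image in $H^1(\Qp(\zeta_{p^n}),V'_x(1-r))$. For a character $\rho$ of conductor $p^n>1$, with Gauss sum $G(\rho)=\sum_b\rho(b)\zeta_{p^n}^b$, put
\[
\exp^*_{r,\rho}(Z_x)=\sum_{b\in(\ZZ/p^n)^\times}\rho(b)\,\sigma_b\exp^*(Z_{x,r,n})\in\CC_p\otimes_{E_x}\DdR(V'_x).
\]
Multiplying $Z_x$ by $\theta\in\LL\otimes E_x$ multiplies this by $\theta(\chi^r\rho^{-1})$.

\begin{proposition}\label{prop:PR}
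The distribution $\Log_\eta(Z)(x)$ has order at most $v_p(\alpha(x))$. For all large $n$, all $\rho$ of conductor $p^n$ and all $r\geq1$,
\begin{equation}\label{PRformula}
\Log_\eta(Z)(x,\chi^r\rho^{-1})=\frac{(r-1)!\,p^{nr}}{\alpha(x)^n\,G(\rho)}\,\bigl\langle\exp^*_{r,\rho}(Z_x),\eta_x\bigr\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Choose a basis of $\mathbf D^\dagger(V_x)$ in which the matrix $P$ of $\varphi$ and its inverse have integral coefficients. The coordinate vector $h$ of $\eta_x$ satisfies $\alpha(x)h=P\varphi(h)$. Write $|\cdot|_\varrho$ for the Gauss norm of radius $\varrho$. For $\varrho$ near $1$ we have $|\varphi(h)|_{\varrho^{1/p}}=|h|_\varrho$. By log-convexity, we also have $|P|_\varrho\leq\varrho^{-C}$ for a constant $C\geq0$. Induction gives
\[
|h|_{\varrho^{1/p^n}}\leq|\alpha(x)|^{-n}\varrho^{-C/(p-1)}|h|_\varrho .
\]
The coordinates of $y_x$ are bounded, so $|F_x|_{\varrho^{1/p^n}}=O(|\alpha(x)|^{-n})$. This is the first assertion.

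The reciprocity law \cite[Th\'eor\`eme IV.2.1]{CC} states that $\varphi^{-n}(y_x)=p^n\sum_rt^{r-1}\exp^*(Z_{x,r,n})$ for large $n$. Pair this with $\varphi^{-n}(\eta_x)=\alpha(x)^{-n}\eta_x$. The left side becomes $\varphi^{-n}(F_x)=\int\zeta_{p^n}^ae^{at/p^n}d\mu_x(a)$. Comparing coefficients of $t^{r-1}$, we find
\[
\int_{\Zp}a^{r-1}\zeta_{p^n}^a\,d\mu_x(a)=(r-1)!\,p^{nr}\alpha(x)^{-n}\langle\exp^*(Z_{x,r,n}),\eta_x\rangle .
\]
Applying $\sum_b\rho(b)\sigma_b$ gives \eqref{PRformula}.
\end{proof}

\begin{remark}\label{rem:PR}
A distribution of finite order is determined by its values at the characters in \eqref{PRformula} \cite{AV,Vis}. Formula \eqref{PRformula} is the interpolation formula of Perrin-Riou's map (\cite{PR}, \cite[Theorem 16.4]{Kato}). So $\Log_\eta$ specializes to her map at each crystalline point. In our application these points are dense and this property characterizes $\Log_\eta$, which is therefore the map used in \cite[\S7]{BB}.
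\end{remark}

\section{Big Galois representations}\label{sec:big}

\subsection{Completed homology}
Let $I\subset\operatorname{Aut}(T)$ be the stabilizer of the line spanned by $e_2$ in $T/pT$, and let $I_n$ be the subgroup acting trivially on $T/p^nT$. Kato's curve $Y_n=Y(p^n,Np^n)$ is an $I/I_n$-torsor over $Y$, on which the $p^n$-torsion of the universal elliptic curve is identified with $T/p^nT$. Over a point $\tau$ of the upper half plane, $e_1$ and $e_2$ correspond to the periods $\tau$ and $1$. Monodromy gives a homomorphism $\Gamma_p\to I$. Put
\[
\HH=\varprojlim_n\Het(Y_{n,\overline\QQ},\mu_{p^n}),
\]
the limit being taken along trace maps. This is a compact right $\Zp[[I]]$-module with a commuting continuous action of $G=\pi_1(\ZZ[1/Np])$.

\begin{lemma}\label{lem:tensor}
For every left $\Zp[[I]]$-module $W$ there is a functorial isomorphism
\[
\HH\otimes_{\Zp[[I]]}W\simeq H^1(\Gamma_p,W).
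\]
For $W=V_k$, the action of $G$ on the first factor corresponds to its action on $\Het(Y_{\overline\QQ},V_k)(1)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $H^1(Y_n(\CC),\ZZ/p^n)=H^1(\Gamma_p,\ZZ/p^n[I/I_n])$. Since $\Gamma_p$ is finitely generated, we may pass to the limit and get $\HH=H^1(\Gamma_p,\Zp[[I]])$. A vector $v\in W$ defines a map $\Zp[[I]]\to W$, hence a map $\HH\to H^1(\Gamma_p,W)$, which we write $h\mapsto h\otimes v$. This defines the arrow.

The arrow is bijective for free modules, because $H^1(\Gamma_p,-)$ commutes with direct sums. The subgroup $\Gamma_1(Np)$ of $\Gamma_p$ is free and has index $p-1$, so $H^2(\Gamma_p,W)=0$ for all $W$. Hence both sides are right exact in $W$, and a free presentation of $W$ proves the first assertion.

For $v\in\mathrm{Sym}^kT$, the class $h\otimes v$ modulo $p^n$ is the trace of $h_n\cup v$ from $Y_n$ to $Y$. This operation is defined over $\QQ$, which proves the second assertion.
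\end{proof}

\subsection{Distributions}
Let $\mathbb A$ be the Banach $R$-module of functions $F:T'\to R$ such that $F(av)=a^wF(v)$ for $a\in\Zp^\times$, and $F(pze_1+e_2)\in R\langle z\rangle$. Here $a\mapsto a^w$ is the universal character of $\cW$. Let $\DD$ be the continuous $R$-dual of $\mathbb A$. Taking moments identifies $\DD$ with the module of bounded sequences in $R$. The group $I$ acts on $\DD$ by isometries, and $I_{n+1}$ acts trivially on the unit ball modulo $p^n$. So $\DD$ is a topological $\Zp[[I]]$-module.

We identify $V_k$ with the dual of the space of homogeneous polynomials of degree $k$ on $T$, by sending $v^k$ to evaluation at $v$. For an integer $k\geq0$ in $\cW$, specialization at $k$ and restriction to polynomials give an $I$-equivariant map $\DD\to V_k$.

For an admissible frame $u$, let $\partial_j(u)\in\DD$ send $F$ to the coefficient of $z^j$ in $F(u_2+zu_1)$. Expanding $(u_2+zu_1)^k$, we see that
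\begin{equation}\label{dirac}
\partial_j(u)\longmapsto\binom kj u_1^ju_2^{k-j}\qquad\text{under }\DD\to V_k .
\end{equation}
In particular, $\DD\to V_k$ is surjective.

\subsection{The representation $V'_\cX$}
Put $\mathcal M=H^1(\Gamma_p,\DD)$. We use the following standard results of Ash and Stevens. See \cite[\S3.1 and Theorem 3.2.5]{Han17}, whose conventions differ from ours by the Atkin--Lehner involution.
\begin{itemize}
\item[\textbf{AS1)}] For $\cW$ small there is a slope decomposition $\mathcal M=\mathcal M^{\leq\nu}\oplus\mathcal M^{>\nu}$ for $U'_p$, with $\mathcal M^{\leq\nu}$ finite over $R$. It comes from a Riesz decomposition of a complex of Banach modules, so the map $Z^1(\Gamma_p,\DD)\to\mathcal M^{\leq\nu}$ is continuous.
\item[\textbf{AS2)}] For each integer $k>\nu$ in $\cW$, with maximal ideal $\fm_k\subset R$, the map $H^1(\Gamma_p,\DD/\fm_k)^{\leq\nu}\to H^1(\Gamma_p,V_k)^{\leq\nu}$ is an isomorphism.
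\end{itemize}
We define $V'_\cX=\mathcal M^{\leq\nu}\otimes_\cH A$, a quotient of $\mathcal M$. We keep the notation $h\otimes v$ for images in $V'_\cX$ and in $V'_{f_x}$.

\begin{proposition}\label{prop:V}\leavevmode
\begin{itemize}
\item[i)] The action of $G$ on $\mathcal M=\HH\otimes_{\Zp[[I]]}\DD$ descends to a continuous $A$-linear action on $V'_\cX$. For $v\in\DD$, the map $\HH\to V'_\cX$, $h\mapsto h\otimes v$, is continuous and equivariant. For $x\in\Xcl$, the map $\DD\to V_{w(x)}$ induces an equivariant surjection $V'_\cX\otimes_AE_x\to V'_{f_x}$.
\item[ii)] The $A$-module $V'_\cX$ is free of rank two, and these surjections are isomorphisms.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that $\mathcal M$ has no $R$-torsion. If $b$ generates a maximal ideal of $R$, then $\mathcal M[b]$ is a quotient of $H^0(\Gamma_p,\DD/b)$. The group $\Gamma_p$ contains a unipotent element which acts on $R\langle z\rangle$ by $z\mapsto z+N$. An invariant element of $\DD/b$ kills $P(z+N)-P(z)$ for every polynomial $P$. It therefore kills all polynomials, and is zero.

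Hence $\mathcal M^{\leq\nu}$ is free over $R$. By right exactness and AS2), its fibre at an integer $k>\nu$ is $H^1(\Gamma_p,V_k)^{\leq\nu}$. The kernel of $\cH\to\TT$ kills the classical forms of weight $k+2$ and slope $\leq\nu$. It then kills this fibre, by the Eichler--Shimura isomorphism composed with the Atkin--Lehner involution. As there are infinitely many such $k$, it kills $\mathcal M^{\leq\nu}$. Since $A$ is a direct factor of $\TT$, we conclude that $V'_\cX$ is a direct summand of $\mathcal M^{\leq\nu}$. So it is free over $R$, and we have an $A$-linear injection
\[
V'_\cX\hookrightarrow\prod_{k>\nu}V'_\cX/\fm_k=\prod_{k>\nu}H^1(\Gamma_p,V_k)^{\leq\nu}\otimes_\cH A .
\]
The group $G$ acts $A$-linearly on the product, and the map from $\mathcal M$ to the product is equivariant by Lemma~\ref{lem:tensor}. Its image $V'_\cX$ thus inherits an $A$-linear action.

The map $h\mapsto h\otimes v$ is continuous by AS1), because $\HH$ is a topological quotient of the compact module $Z^1(\Gamma_p,\Zp[[I]])$. Finitely many elements $h\otimes v$ generate $V'_\cX$, and their orbit maps $g\mapsto gh\otimes v$ are continuous. So the action is continuous. For any $x\in\Xcl$, the map $\mathcal M\to H^1(\Gamma_p,V_{w(x)})\to V'_{f_x}$ is surjective by right exactness. It commutes with $G$ and $\cH$, and it kills $\mathcal M^{>\nu}$ since $v_p(\alpha(x))\leq\nu$. This proves (i).

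As $\cX$ is a disc, $A$ is a principal ideal domain, finite over $R$. Having no $R$-torsion, $V'_\cX$ is free over $A$. Its fibre at a classical point of weight $>\nu$ is $V'_{f_x}$, so its rank is two. The surjections in (i) are then isomorphisms for reasons of dimension, also at $x_0$.
\end{proof}

For $\ell\mid N$, the operator $U'_\ell$ acts $A$-linearly on $V'_\cX$, and by the scalar $a_\ell(f_x)$ on $V'_{f_x}$. Half its trace is the function $a_\ell$ of \S\ref{setup}.

\begin{remark}
This is the representation denoted by $V'_\cX$ in \cite[\S6.4]{BB}, which is defined by the same formula using distributions over a wide open disc containing $\cW$. Restriction to $\cW$ maps that module to ours, compatibly with the identification of their classical fibres with $V'_{f_x}$. This map is therefore Galois equivariant, and it is an isomorphism near $x_0$.
\end{remark}

\section{Interpolation of Beilinson--Kato elements}\label{sec:interp}

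\subsection{The class at infinite level}\label{sec:universal}
Let $m,\xi,M,L,c,d$ be as in \S\ref{setup}. The symbols of Siegel units
\[
\{{}_cg_{1/Mp^n,0},\,{}_dg_{0,1/Lp^n}\}\in K_2(Y(Mp^n,Lp^n))
\]
are compatible under norms \cite[Proposition 2.3]{Kato}. As in \cite[\S5.1]{Kato}, there are compatible morphisms
\begin{equation}\label{txi}
Y(Mp^n,Lp^n)\longrightarrow Y_n\otimes\QQ(\zeta_{mp^n}),
\end{equation}
given on the upper half plane by $\tau\mapsto\xi^{-1}\tau$ if $\xi\in\SL_2(\ZZ)$, and by $\tau\mapsto(\tau+a)/B$ if $\xi=a(B)$. Take the Chern class modulo $p^n$ of the $n$-th symbol, push it forward along \eqref{txi}, and apply the edge map of the Hochschild--Serre spectral sequence. In the limit we obtain
\[
z_\xi\in\varprojlim_nH^1\bigl(\ZZ[1/L,\zeta_{mp^n}],\Het(Y_{n,\overline\QQ},\mu_{p^n}^{\otimes2})\bigr)=H^1\bigl(\ZZ[1/L,\zeta_m],\HH(1)\widehat\otimes\LL^\iota\bigr).
\]

The isogeny of universal elliptic curves covering \eqref{txi} carries the canonical basis of the Tate module to a frame $(v_1,v_2)$, which we call \emph{Kato's frame}. It is $(Be_1-ae_2,e_2)$ if $\xi=a(B)$, and $v_i=\xi_{i1}e_1+\xi_{i2}e_2$ if $\xi\in\SL_2(\ZZ)$. Kato defines his element ${}_{c,d}z^{(p)}_{1,Np,mp^n}(k+2,r,j+1,\xi,\mathrm{prime}(M))$ by cupping the same Chern classes with $e_1^je_2^{k-j}$ and a power of the canonical root of unity, and then taking traces \cite[\S\S8.4, 8.9]{Kato}. By the projection formula, the trace of his element to $Y$ is the $(r,n)$-specialization of $z_\xi\otimes v_1^jv_2^{k-j}$.

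\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
By Proposition~\ref{prop:V}(i), the map $h\mapsto h\otimes\partial_j(u)$ is a continuous homomorphism of Galois modules $\HH\to V'_\cX$. We define
\[
{}_{c,d}\BK_{N,m}(j,\xi)=z_\xi\otimes\partial_j(u)
\]
as the image of $z_\xi$. By \eqref{dirac}, its specialization at a classical point of weight $k$ is $z_\xi\otimes\binom kju_1^ju_2^{k-j}$.
\end{proof}

\subsection{Kato's results in a fixed weight}\label{sec:kato}
From now on $m=1$, $\xi\in\SL_2(\ZZ)$, and $c,d>1$ are congruent to $1$ modulo $Np$. For cusps $a$ and $b$, the images in $Y_n(\CC)$ of the path from $a$ to $b$ define, by Poincar\'e duality, an element $\{a,b\}\in\HH$. Put $\delta_\xi=\{\xi^{-1}0,\xi^{-1}\infty\}$. With Kato's sign conventions, $\delta_\xi\otimes v_1^jv_2^{k-j}$ is the trace to $Y$ of his Manin symbol $\delta_{1,Np}(k+2,j+1,\xi)$.

Fix $x\in\Xcl$ of weight $k$. Superscripts $\pm$ on $V'_{f_x}$ refer to complex conjugation. The period map identifies the line $\CC\otimes\Fil^0\DdR(V'_{f_x})$ with each of the lines $\CC\otimes(V'_{f_x})^\pm$. We write $\omega(\gamma^\pm)$ for the preimage of $\gamma^\pm$. Below, $\rho$ runs through the nontrivial characters of $p$-power conductor, and $\epsilon=(-1)^{k+1}\rho(-1)$. We quote the following from \cite{Kato}.
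\begin{itemize}
\item[\textbf{K1)}] (Theorem 12.4.) The module $\HIw(V'_{f_x}(1))$ is free of rank one over $\LL\otimes E_x$.
\item[\textbf{K2)}] (Theorem 12.5.) The zeta morphism $\bz_{f_x}$ is $E_x$-linear, satisfies $\bz_{f_x}(\gamma^\pm)=e^\pm\bz_{f_x}(\gamma)$, and
\[
\exp^*_{k+1,\rho}\bigl(\bz_{f_x}(\gamma)\bigr)=L(f_x,\rho,k+1)\,\omega(\gamma^\epsilon).
\]
\item[\textbf{K3)}] (Theorems 5.6 and 9.7.) For $v=v_1^jv_2^{k-j}$ with $0\leq j\leq k$, and $\mu_0=\mu_0(c,d,j)$ as in \eqref{mu0},
\[
\exp^*_{k+1,\rho}(z_\xi\otimes v)=(\mu_0\,\cE_N)(x,\chi^{k+1}\rho^{-1})\,L(f_x,\rho,k+1)\,\omega\bigl((\delta_\xi\otimes v)^\epsilon\bigr).
\]
\item[\textbf{K4)}] (Theorem 13.5, due to Jacquet--Shalika and Rohrlich.) We have $L(f_x,\rho,k+1)\neq0$ for all but finitely many $\rho$.
\item[\textbf{K5)}] (Theorem 13.6, due to Ash--Stevens.) As $\xi$ and $j$ vary, the elements $\delta_\xi\otimes v_1^jv_2^{k-j}$ span $V'_{f_x}$.
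\end{itemize}
Kato proves K3) and K5) for the whole cohomology of $Y_1(Np)$, and we have projected them to its $f_x$-quotient. He states K1) and K2) for the newform attached to $f_x$. If $f_x$ is old at $p$, an algebraic linear combination of the two degeneracy maps identifies $V'_{f_x}$ with the representation of this newform. It does so compatibly in the \'etale, Betti and de Rham realizations, and we use it to transport K1) and K2).

Let $t_1$ and $t_2$ be the automorphisms of $T$ with matrices $\operatorname{diag}(c^{-1},1)$ and $\operatorname{diag}(1,d^{-1})$ in Kato's frame. They are trivial modulo $p$, so they lie in $I$. The \emph{$(c,d)$-factor} is the operator
\[
\bm=(c^2-\sigma_ct_1)(d^2-\sigma_dt_2)\in\ZZ[\Gamma\times I].
\]
It acts on $V_k\otimes\LL$ and on $\DD\otimes\LL$, and it multiplies $v_1^jv_2^{k-j}$ by the value of $\mu_0(c,d,j)$ at $x$. We extend zeta morphisms $\LL$-linearly. The next formula is the $p$-stabilized form of \cite[Lemma 13.10]{Kato}.

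\begin{lemma}\label{lem:kato}
For all $v\in V_k$, we have $z_\xi\otimes v=\cE_N(x)\,\bz_{f_x}(\delta_\xi\otimes\bm v)$ in $\HIw(V'_{f_x}(1))$.
\end{lemma}

\begin{proof}
By linearity we may take $v=v_1^jv_2^{k-j}$. Using K1), choose a basis $b$ and write the difference of the two sides as $\theta b$. By K2) and K3), we have $\theta(\chi^{k+1}\rho^{-1})\exp^*_{k+1,\rho}(b)=0$ for all $\rho$. By K2) and K4), the second factor is nonzero for almost all $\rho$. So each component of the bounded power series $\theta$ has infinitely many zeros, and $\theta=0$.
\end{proof}

\subsection{Normalized Beilinson--Kato elements}
Since $V'_f$ is odd, each of $(V'_\cX)^\pm$ is free of rank one over $A$. Fix generators $\gamma^\pm$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Uniqueness follows from Lemma~\ref{lem:division}(i). It remains to construct $\bz(\gamma^+)$ and $\bz(\gamma^-)$, and the two cases are identical. By K5), choose $\xi$ and $j$ such that $\delta_\xi\otimes v_1^jv_2^{k_0-j}$ has nonzero $+$-part in $V'_f$. Lift $v_1^jv_2^{k_0-j}$ to some $v\in\DD$, and write
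\[
\delta_\xi\otimes\bm v=\theta^+\gamma^++\theta^-\gamma^-,\qquad\theta^\pm\in\LL_A .
\]
By Lemma~\ref{lem:kato}, the class $e^+(z_\xi\otimes v)$ specializes to $(\cE_N\theta^+)(x)\,\bz_{f_x}(\gamma_x^+)$ at every $x\in\Xcl$.

The element $(\cE_N\theta^+)(x_0)$ is a nonzero constant times $(\cE_N\mu_0)(x_0)$. It is not a zero divisor, because $\sigma_c$, $\sigma_d$ and the $\sigma_\ell$ have infinite order. Lemma~\ref{lem:division}(ii) now gives a class $\bz(\gamma^+)$ with specializations $\bz_{f_x}(\gamma_x^+)$.
\end{proof}

By Lemmas~\ref{lem:kato} and~\ref{lem:division}(i), we have $e^\pm\bz(\gamma^\pm)=\bz(\gamma^\pm)$ and
\begin{equation}\label{factor}
{}_{c,d}\BK_{N,1}(j,\xi)=\cE_N\,\bz\bigl(\delta_\xi\otimes\bm\,\partial_j(u)\bigr).
\end{equation}

\begin{defn}\label{def:normalized}
The partially normalized Beilinson--Kato element is obtained by removing the $(c,d)$-factor from \eqref{factor}:
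\[
\BK_N(j,\xi)=\cE_N\,\bz\bigl(\delta_\xi\otimes\partial_j(u)\bigr)\in\HIw(V'_\cX(1)).
\]
\end{defn}

This class has no denominators and does not depend on $c$ and $d$. Suppose that $\xi\in\Gamma_0(p)$ and that $u$ is Kato's frame. By homogeneity, $t_1\partial_j(u)=c^{-j}\partial_j(u)$ and $t_2\partial_j(u)=d^{j-w}\partial_j(u)$. So \eqref{factor} reads ${}_{c,d}\BK_{N,1}(j,\xi)=\mu_0(c,d,j)\,\BK_N(j,\xi)$, as stated in Remark~\ref{rem:frames}.

\section{Arithmetic $p$-adic $L$-functions}\label{sec:L}

In this section $\cX$ is \'etale over $\cW$. Let $V$ be the $A$-dual of $V'_\cX$. We normalize $p$-adic $L$-functions so that the critical characters in weight $k+2$ are the $\chi^r\rho$ with $1\leq r\leq k+1$, and we label signs by the idempotents $e^\pm$. For $x\in\Xcl$, let $L_p^\pm(f_x)$ be the Manin--Vi\v{s}ik function if $f_x$ has non-critical slope, and the Pollack--Stevens function otherwise. It is defined up to a nonzero constant. We use the following known results.
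\begin{itemize}
\item[\textbf{L1)}] After shrinking $\cX$, there is $\eta\in\Drig(V)^\Gamma$ with $\varphi(\eta)=\alpha\eta$ and $\eta_x\neq0$ for all $x$. This is \cite[Theorem 6.3.9]{KPX} on a smooth curve; see also \cite{Liu}.
\item[\textbf{L2)}] The vector $\eta_{x_0}$ does not lie in $\Fil^1\DdR(V_{x_0})$. In non-critical slope this follows from weak admissibility. In critical slope its failure would make $f$ $\theta$-critical \cite{BE}, and the weight map ramified at $x_0$ \cite[\S2]{Bel12}.
\item[\textbf{L3)}] The function $L_p(\cX,\Phi^\pm)$ attached to a generator $\Phi^\pm$ of the module of $\pm$-modular symbols over $\cX$ specializes to a nonzero multiple of $L_p^\pm(f_x)$ at each $x\in\Xcl$. For nontrivial $\rho$ with $(-1)^{k_0+1}\rho(-1)=\pm1$, the value $L_p^\pm(f)(\chi^{k_0+1}\rho^{-1})$ is a nonzero multiple of $L(f,\rho,k_0+1)$. See \cite[\S1.4 and Theorem 3]{Bel12}, \cite{PS} and \cite{Bel21}.
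\item[\textbf{L4)}] Let $f_x$ be $p$-old of non-critical slope, and let $\gamma\in(V'_{f_x})^\pm$. Then Perrin-Riou's map attached to $\eta_x$ sends $\bz_{f_x}(\gamma)$ to a constant multiple of $L_p^\pm(f_x)$ \cite[Theorem 16.6]{Kato}.
\end{itemize}
We have $\alpha\neq1$, since $\alpha(x)$ has complex absolute value $p^{(w(x)+1)/2}$ at $p$-old points. So \S\ref{sec:PR} applies. Suppressing the restriction to $G_{\Qp}$, the functions in Theorem~\ref{thmA}(ii) are
\[
L_p^\pm(\cX;j,\xi)=\Log_\eta\bigl(e^\pm\,\BK_N(j,\xi)\bigr).
\]

\begin{proposition}\label{prop:compare}
After shrinking $\cX$, we have $\Log_\eta(\bz(\gamma^\pm))=u_0^\pm\,L_p(\cX,\Phi^\pm)$ with $u_0^\pm\in A^\times$.
\end{proposition}

\begin{proof}
Put $P=\Log_\eta(\bz(\gamma^\pm))$ and $Q=L_p(\cX,\Phi^\pm)$. By K4), choose $\rho$ of large conductor with $(-1)^{k_0+1}\rho(-1)=\pm1$ and $L(f,\rho,k_0+1)\neq0$. Then $Q(x_0)\neq0$ by L3). By \eqref{PRformula} and K2), the value $P(x_0,\chi^{k_0+1}\rho^{-1})$ is a nonzero multiple of $\langle\omega(\gamma^\pm_{x_0}),\eta_{x_0}\rangle$. The annihilator of the line $\Fil^0\DdR(V'_f)$ is $\Fil^1\DdR(V_{x_0})$, so L2) gives $P(x_0)\neq0$.

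For each classical $x\neq x_0$, the form $f_x$ is $p$-old of non-critical slope, since $w(x)>2\nu$. So $P(x)$ and $Q(x)$ are proportional, by Remark~\ref{rem:PR}, L3) and L4). Let $P_i,Q_i\in A$ run through the power series coefficients of $P$ and $Q$, on all components of $\CH_A(\Gamma)$ together. The minors $P_iQ_l-P_lQ_i$ vanish at infinitely many points, so they are zero.

Choose $l$ with $Q_l(x_0)\neq0$, and shrink $\cX$ so that $Q_l$ is a unit. Then $P=u_0^\pm Q$ with $u_0^\pm=P_l/Q_l$. As $P(x_0)\neq0$, the function $u_0^\pm$ is a unit on a smaller disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
Write $\delta_\xi\otimes\partial_j(u)=b^+_{j,\xi}\gamma^++b^-_{j,\xi}\gamma^-$ with $b^\pm_{j,\xi}\in A$. Definition~\ref{def:normalized} and Proposition~\ref{prop:compare} give
\[
L_p^\pm(\cX;j,\xi)=b^\pm_{j,\xi}\,u_0^\pm\,\cE_N\,L_p(\cX,\Phi^\pm).
\]
We know that $L_p(\cX,\Phi^\pm)$ is nonzero at $x_0$ and that $\cE_N(x_0)$ is not a zero divisor. So $L_p^\pm(\cX;j,\xi,x_0)\neq0$ if and only if $b^\pm_{j,\xi}(x_0)\neq0$.

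For each $\xi$, the elements $\partial_j(u)$ with $0\leq j\leq k_0$ map to a basis of $V_{k_0}$, by \eqref{dirac}. Hence K5) provides, for each sign, a pair $(j,\xi)$ with $b^\pm_{j,\xi}(x_0)\neq0$. This proves (a). For any such pair, $u^\pm=b^\pm_{j,\xi}u_0^\pm$ is a unit on a smaller disc, which proves (d). Specializing (d) and using L3) gives (b) and (c).
\end{proof}

\appendix
\section{A frame which does not interpolate}\label{app}

This appendix justifies the last sentence of Remark~\ref{rem:frames}. It is not used in the proofs above. We keep the conventions of \S\ref{sec:kato}, and take $j=0$ and $\xi=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then Kato's frame is $(e_2,-e_1)$, and $\delta_\xi=-\{0,\infty\}$.

\begin{proposition}
However small $\cX$ is, no class $Z\in\HIw(V'_\cX(1))$ specializes to Kato's class $z_\xi\otimes(-e_1)^{w(x)}$ at every $x\in\Xcl$.
\end{proposition}

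\begin{proof}
For $x\in\Xcl$ of weight $k$, put $\beta_x=\{0,\infty\}\otimes e_1^k\in V'_{f_x}$. Its pairing with $f_x$ is $\int_0^{i\infty}f_x(\tau)\tau^kd\tau$, a nonzero multiple of $L(f_x,k+1)$. So $\beta_x\neq0$ for $k\geq2$. We have
\[
U'_p\bigl(\{0,\infty\}\otimes e_1^k\bigr)=\sum_{a=0}^{p-1}\{a/p,\infty\}\otimes(pe_1-ae_2)^k .
\]
The term $a=0$ gives $p^k\beta_x$, and the other vectors $pe_1-ae_2$ lie in $T'$. Hence
\[
\gamma=\sum_{a=1}^{p-1}\{a/p,\infty\}\otimes\partial_0(e_1,pe_1-ae_2)\in V'_\cX
\qquad\text{satisfies}\qquad\gamma_x=(\alpha(x)-p^k)\beta_x .
\]

Suppose that $Z$ exists. Since $k\equiv k_0\bmod 2$, Lemma~\ref{lem:kato} gives $Z_x=(-1)^{k_0+1}(\mu_0\cE_N)(x)\,\bz_{f_x}(\beta_x)$. So $Z\neq0$, by K1), K2) and K4). The class
\[
Z'=\alpha Z+(-1)^{k_0}\mu_0\,\cE_N\,\bz(\gamma)
\]
satisfies $Z'_x=p^{w(x)}Z_x$ for all $x\in\Xcl$. Compare coefficients of the cocycles, as in the proof of Lemma~\ref{lem:division}. We obtain nonzero $b,b'\in A$ with $b'(x)=p^{w(x)}b(x)$ on $\Xcl$.

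Now take classical points $x_n$ of weight $k_0+(p-1)p^n$. They tend to $x_0$, and the valuation at $x_n$ of any nonzero element of $A$ is $O(n)$. This contradicts $v_p(b'(x_n))-v_p(b(x_n))=k_0+(p-1)p^n$.
\end{proof}

\end{document}
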